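\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{A Central Limit Theorem for Distinct Fringe Subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mean, the variance and the limit distribution of the number of distinct fringe subtrees in simply generated trees and in very simple families of increasing trees. The results hold for every notion of isomorphism that has at most exponentially many classes and passes from trees to their branches. The mean is governed by an entropy, and the limit distribution is normal. For simply generated trees with offspring variance $\sigma^2$, the variance is asymptotic to $(4/\pi-1)n/\sigma^2$, whichever notion of isomorphism is used. For increasing trees it is asymptotic to an explicit multiple of $n/\log n$.
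\end{abstract}
\maketitle

\section{Introduction}

Every vertex of a rooted tree forms, together with its descendants, a \emph{fringe subtree}. Storing each fringe subtree only once turns the tree into its \emph{minimal DAG}. The number of distinct fringe subtrees therefore measures how well the tree can be compressed in this way.

Flajolet, Sipala and Steyaert \cite{FSS} found that this number has mean $(c+o(1))n/\sqrt{\log n}$ in many families of uniformly random trees of size $n$; see also Ralaivaosaona and Wagner \cite{RW}. For binary search trees the order is $n/\log n$, by work of Flajolet, Gourdon and Mart\'inez \cite{FGM} and Devroye \cite{Dev}. Recursive trees were studied in \cite{BGGLN}, and critical beta-splitting trees in \cite{BCM}.

Seelbach Benkner and Wagner \cite{SW} introduced a general framework. The trees of size $k$ in a family $\mathcal F$ are partitioned into a set $\cI_k$ of \emph{isomorphism classes}, and $A_n$ is the number of classes that occur among the fringe subtrees of a random tree $T_n$ of size $n$. They assume:
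\begin{itemize}
\item[(C1)] $C_1=\limsup_{k}\frac1k\log|\cI_k|$ is finite.
\item[(C2)] For some $C_2>0$, with probability $1-o(1)$ the tree $T_k$ lies in a class of probability at most $e^{-C_2k+o(k)}$.
\end{itemize}
Their main theorems place $A_n$, up to factors $1+o(1)$, between $\kappa n\sqrt{C_2/\log n}$ and $\kappa n\sqrt{C_1/\log n}$ for simply generated trees, and between $\kappa C_2n/\log n$ and $\kappa C_1n/\log n$ for increasing trees. Here $\kappa$ depends only on the family. They asked whether the gap can be closed. Wagner \cite{W} closed it for binary search trees, where the lower bound is the truth, and pointed out that his method applies to other models too. All these results concern the size of $A_n$ to first order. To our knowledge, neither the order of its variance nor its limit distribution was known, even for uniformly random binary trees.

We determine both. We drop (C2), and ask instead that the partition be \emph{hereditary}:
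\begin{itemize}
\item[(H)] If two trees are isomorphic, then their root branches can be matched in isomorphic pairs.
\end{itemize}
This is what one needs in order to merge isomorphic fringe subtrees into a DAG. It holds for all the concrete notions in \cite{SW}: equality in $\mathcal F$, equality as plane trees, and equality as unordered trees.

Let $Z_{n,k}$ be the number of fringe subtrees of size $k$ in $T_n$, and let $q_k=\lim_n\Ex(Z_{n,k})/n$; formulas are given in Section~\ref{sec:prelim}. For $I\in\cI_k$ put $P(I)=\Prob(T_k\in I)$ and $\nu(I)=q_kP(I)$. Define
\[
\Lambda_n=\sum_{k\ge1}\sum_{I\in\cI_k}\big(1-e^{-n\nu(I)}\big),\qquad
h_k=-\sum_{I\in\cI_k}P(I)\log P(I),\qquad
h=\lim_{K\to\infty}\frac1K\sum_{k\le K}\frac{h_k}{k}.
\]

\begin{theo}\label{thm:sg}
Let $\mathcal F$ be a simply generated family whose offspring distribution has mean $1$ and variance $\sigma^2\in(0,\infty)$, and set $\kappa=\sqrt{2/(\pi\sigma^2)}$. For every partition satisfying (C1) and (H), the limit $h$ exists and is positive, and
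\begin{itemize}
\item[(i)] $\Ex(A_n)=\Lambda_n+o(\sqrt n)$ and $\displaystyle\Lambda_n\sim\frac{\kappa\sqrt h\,n}{\sqrt{\log n}}$,
\item[(ii)] $\displaystyle\Var(A_n)\sim\Big(\frac4\pi-1\Big)\frac n{\sigma^2}$,
\item[(iii)] $(A_n-\Lambda_n)/\sqrt{\Var(A_n)}$ converges in distribution to a standard normal variable.
\end{itemize}
\end{theo}

The constant in (ii) does not depend on the partition. For increasing trees it does, but only through $h$.

\begin{theo}\label{thm:inc}
Let $\mathcal F$ be the family of recursive trees ($\kappa=1$), $d$-ary increasing trees ($\kappa=d/(d-1)$), or generalized plane-oriented recursive trees with parameter $r>0$ ($\kappa=r/(r+1)$). With $U\sim\mathrm{Beta}(\kappa,\kappa)$, set
\[
\eta(\kappa)=\kappa^2\,\Ex\Big(\Big|\log\frac U{1-U}\Big|-2|2U-1|\Big)>0.
\]
For every partition satisfying (C1) and (H), the limit $h$ exists and is positive, and
\begin{itemize}
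\item[(i)] $\Ex(A_n)=\Lambda_n+O((\log n)^{O(1)})$ and $\displaystyle\Lambda_n\sim\frac{\kappa hn}{\log n}$,
\item[(ii)] $\displaystyle\Var(A_n)\sim\frac{\eta(\kappa)hn}{\log n}$,
\item[(iii)] $(A_n-\Lambda_n)/\sqrt{\Var(A_n)}$ converges in distribution to a standard normal variable.
\end{itemize}
\end{theo}

If (C2) holds as well, then $C_2\le h\le C_1$ directly from the definitions. In the examples of \cite{SW} we have $h=C_2$, which answers their question. In view of \cite{W}, we do not claim these first-order constants as new. Our contributions are the variance, the limit law, the precise centring, and the existence and positivity of $h$ for all hereditary partitions. Theorem~\ref{thm:stable} below extends the results to offspring distributions with heavy tails.

Without (H) there need not be a limiting constant (see Section~\ref{sec:concl}). Still, $\Lambda_n$ remains the correct approximation, so the two bounds of \cite{SW} can always be replaced by one asymptotic formula.

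\begin{theo}\label{thm:any}
For the families of Theorems~\ref{thm:sg} and~\ref{thm:inc} and an arbitrary partition, we have $\Ex|A_n-\Lambda_n|=O(n^{11/12})$.
\end{theo}

The proofs refine the cut-point arguments of \cite{FGM,Dev,RW,SW}. We cut according to the probability of a fringe subtree rather than its size; using typical probabilities for the upper bound is also the idea of \cite{W}. We show that $A_n$ fluctuates like the number of vertices whose fringe subtree has $\nu<1/n$. This number is an additive functional whose toll function depends on $n$, and we compute its variance starting from formulas of the kind obtained by Janson \cite{J16} and by Holmgren and Janson \cite{HJ15}.

\section{Preliminaries}\label{sec:prelim}

We write $|t|$ for the size of a tree $t$, $\deg(t)$ for the degree of its root, and $t(v)$ for the fringe subtree at $v$. We use $P(t)$ and $\nu(t)$ for the values at the class of $t$. Sizes and classes of probability zero are ignored. The letter $c$ denotes positive constants that may vary.

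A tree in $\mathcal F$ is determined by its root branches, which lie in $\mathcal F$, and by its \emph{root type}. The type records the sizes of the branches and any further data, such as their positions or their label sets. Labels within a branch matter only through their relative order. There are finitely many trees of each size. All our families have the following property.
\begin{itemize}
\item[(M)] Given the root type of $T_n$, its branches are independent, and a branch of size $k$ is distributed as $T_k$.
\end{itemize}
Thus $\Prob(T_n=t)$ is a product of one factor for each vertex. In particular, as in \cite{CD,SW}, the fringe subtrees of size $k$ are independent copies of $T_k$ when the rest of the tree is given.

Let $T$ be the random tree that equals $T_k$ with probability $q_k$, so that $\nu(I)=\Prob(T\in I)$. This is the limiting fringe tree of Aldous \cite{Ald}. Let $Q_{jk}(m)$ be the expected number of ordered pairs of disjoint fringe subtrees of sizes $j$ and $k$ in $T_m$, and let
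\[
\varepsilon_m=\max_{k\le m^{1/3}}\Big|\frac{\Ex(Z_{m,k})}{mq_k}-1\Big|.
\]

\subsection{Simply generated trees}

Here the shape of $T_n$ is a Galton--Watson tree conditioned on size $n$, and $T$ has the shape of the unconditioned tree. As in \cite{SW}, we assume throughout that the support of the offspring distribution $\xi$ has greatest common divisor $1$. Let $S_m=\xi_1+\dots+\xi_m$ be a sum of independent copies of $\xi$. By the Otter--Dwass formula and the local limit theorem,
\begin{equation}\label{eq:qsg}
q_k=\frac{\Prob(S_k=k-1)}k\sim\frac{k^{-3/2}}{\sqrt{2\pi\sigma^2}},\qquad
\Prob(|T|>k)\sim\frac\kappa{\sqrt k},\qquad \Ex(|T|;|T|\le k)\sim\kappa\sqrt k.
\end{equation}
Condition $(\xi_1,\dots,\xi_m)$ on $S_m=m-1$. By the cycle lemma, the fringe subtrees of $T_m$ correspond to the windows of cyclically consecutive terms that form the depth-first degree sequence of a tree (see \cite{J16}). Hence $\Ex(Z_{m,k})=mq_ku_k$ and, for $j+k<m$, $Q_{jk}(m)=m(m-j-k+1)q_jq_ku_{jk}$, where
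\[
u_k=\frac{\Prob(S_{m-k}=m-k)}{\Prob(S_m=m-1)},\qquad
u_{jk}=\frac{\Prob(S_{m-j-k}=m-j-k+1)}{\Prob(S_m=m-1)}.
\]
The next lemma is due to Janson \cite[Lemmas 5.2 and 6.2]{J16}. We include the proof because we shall need a variant.

\begin{lemma}\label{lem:llt}
We have $\varepsilon_m=o(m^{-1/2})$, and $m(u_{jk}-u_ju_k)\to-1/\sigma^2$ uniformly for $j,k\le m^{1/3}$.
\end{lemma}

\begin{proof}
Let $\chi(\theta)=\Ex(e^{i\theta(\xi-1)})$, $X_j=1-e^{i\theta}\chi^j$ and $b=2\pi\Prob(S_m=m-1)\sim\sqrt{2\pi/(\sigma^2m)}$. Fourier inversion gives
\begin{equation}\label{eq:fourier}
u_k-1=\frac1b\int_{-\pi}^{\pi}\chi^{m-k}X_k\,d\theta,\qquad
u_{jk}-u_j-u_k+1=\frac1b\int_{-\pi}^{\pi}\chi^{m-j-k}e^{-i\theta}X_jX_k\,d\theta.
\end{equation}
We have $X_j=-i\theta+O(j\theta^2)$ and $|\chi|\le e^{-c\theta^2}$. Substitute $\theta=x/\sqrt m$ and use dominated convergence. The first expression is $o(m^{-1/2})$, since $xe^{-\sigma^2x^2/2}$ is odd. The second is $-(1+o(1))/(\sigma^2m)$. Subtracting $(u_j-1)(u_k-1)$ from it gives $u_{jk}-u_ju_k$.
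\end{proof}

\subsection{Families of increasing trees}

Put $\beta=1-\kappa\in[-1,1)$ and $w_k=k-\beta$. The trees grow one vertex at a time. A vertex with $i$ children becomes the parent of the new vertex with probability proportional to $\kappa+\beta i$; see \cite[Section 2.2]{SW}. These weights add up to $w_k$ over a fringe subtree of size $k$. So in the step from $T_m$ to $T_{m+1}$, such a subtree grows with probability $w_k/w_m$. By \cite{Fuchs} (see \cite[Lemma 3]{SW}),
\begin{equation}\label{eq:qinc}
\Ex(Z_{m,k})=w_mq_k\quad(k<m),\qquad q_k=\frac\kappa{w_kw_{k+1}},\qquad\Prob(|T|>k)\sim\frac\kappa k.
\end{equation}
In particular $\varepsilon_m=O(1/m)$.

We also use the standard embedding in continuous time \cite{Ald,HJ17}. A vertex with $i$ children gets a new child at rate $\kappa+\beta i$. Given its size $k$, the tree $\cT(s)$ at time $s$ is distributed as $T_k$. The size is a birth process with rates $w_k$, so
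\begin{equation}\label{eq:psi}
\psi_k(s):=\Prob(|\cT(s)|=k)=\binom{k-2+\kappa}{k-1}e^{-\kappa s}(1-e^{-s})^{k-1}=O\big(\min(k^{-1},k^{\kappa-1}e^{-\kappa s})\big).
\end{equation}
It follows that $q_k=\int_0^\infty e^{-s}\psi_k(s)\,ds$, so $T$ is $\cT$ stopped at an independent $\mathrm{Exp}(1)$ time. Moreover $\Ex(|\cT(s)|^2)=O(e^{2s})$, and $e^{-s}|\cT(s)|$ converges in distribution to $W\sim\mathrm{Gamma}(\kappa,1)$.

\subsection{Estimates for both models}

Note that $q_k\ge ck^{-2}$ in both models. Call a root branch \emph{tied} if another root branch has the same size.

\begin{lemma}\label{lem:basic}
There are constants $c>0$ and $\rho\in(0,1)$ such that, uniformly in all variables:
\begin{itemize}
\item[(a)] $\sum_{K<m\le2K}\Ex(Z_{m,k})=O(K^2q_k)$.
\item[(b)] $\Prob(|Z_{m,k}-mq_k|\ge y+1)=O(me^{-cy^2/(mk^2)})$ for $k<m$ and $y\ge0$.
\item[(c)] $\Ex(\deg(T))=1$ and $\Ex(\deg(T)^{1+c})<\infty$.
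\item[(d)] The expected number $\tau_l$ of tied branches of size $l$ in $T$ is $O(l^{-2-c})$.
\item[(e)] The expected number of root branches of size $k$ in $T_m$ is at most $\rho q_k/q_m$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Simply generated trees.} Part (a) follows from $u_k=O(\sqrt{m/(m-k+1)})$. For (b), the number of windows of length $k$ that encode a tree has unconditional mean $mq_k$, and changes by at most $k$ when one $\xi_i$ is changed. Apply McDiarmid's inequality \cite{BLM} and divide by $\Prob(S_m=m-1)\ge c/m$. Part (c) is clear, and $\tau_l\le\Ex(\xi^2)q_l^2$ gives (d). The expectation in (e) equals $\Prob(J=m-k-1)q_k/q_m$. Here $J$ is the total size of $\hat\xi-1$ independent copies of $T$, and $\Prob(\hat\xi=i)=i\Prob(\xi=i)$. Since $J$ is not constant, (e) follows.

\emph{Increasing trees.} Part (a) follows from \eqref{eq:qinc}. So does (e), because $q_m\Ex(Z_{m,k})/q_k=\kappa/(m+\kappa)\le\frac12$ for $k<m$. For (b), the size of the fringe subtree at a given vertex is a Markov chain. So $\Ex(Z_{m,k}\mid T_i)$ is a constant plus one term in $[0,1]$ for each vertex $v$ of $T_i$. This term depends only on $|T_i(v)|$, and vanishes if $|T_i(v)|>k$. A new vertex has at most $k$ ancestors with fringe subtrees of size at most $k$. The martingale increments are therefore $O(k)$, and Azuma's inequality applies.

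Let $R(a)$ be the rate at which the root gets children at time $a$. Differentiating shows that $\Ex(R)=\kappa e^{\beta a}$ and $\Ex(R(R+\beta))=\kappa e^{2\beta a}$. So the birth times of these children have intensity $\kappa e^{\beta a}$ and second factorial moment density $\kappa e^{\beta(a+a')}$. Hence $\deg(\cT(s))$ has factorial moments $\kappa y$ and $\kappa y^2$, where $y=\int_0^se^{\beta a}\,da$. Integration against $e^{-s}$ gives (c), with any $c\in(0,1)$ such that $\beta(1+c)<1$.

The same moment formulas hold for the number of branches of size $l$, with $y$ replaced by $y_l=\int_0^se^{\beta(s-a)}\psi_l(a)\,da$. Therefore
\[
\tau_l\le\kappa\int_0^\infty e^{-s}\min(y_l,y_l^2)\,ds .
\]
If $\beta\le0$, then $y_l\le\int_0^\infty\psi_l=1/w_l$ and $\kappa\int_0^\infty e^{-s}y_l\,ds=q_l$, so $\tau_l\le q_l/w_l$. If $\beta>0$, then $y_l=O(e^{\beta s}l^{-1-\beta})$ by the exact formula in \eqref{eq:psi}. In this case use $\min(y_l,y_l^2)\le y_l^\theta$ with $2/(1+\beta)<\theta<\min(2,1/\beta)$.
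\end{proof}

\subsection{Additive functionals}

The \emph{additive functional} with toll function $f$ is $F(t)=\sum_{v\in t}f(t(v))$. We put $\mu=\Ex(f(T))$.

\begin{lemma}\label{lem:lln}
If $\Ex|f(T)|<\infty$, then $\frac1K\sum_{K<m\le2K}\Ex|F(T_m)/m-\mu|\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
If $f$ has finite support, then $F(T_m)/m\to\mu$ in $L^1$ by Lemma~\ref{lem:basic}(b) and (M). In general, the part of $f$ on trees larger than $s$ contributes $O(\Ex(|f(T)|;|T|>s))$, by Lemma~\ref{lem:basic}(a). Let $s\to\infty$.
\end{proof}

For fixed toll functions, the simply generated case of the next formula is in \cite{J16}. Related formulas for increasing trees are in \cite{Fuchs,HJ15}.

\begin{lemma}\label{lem:var}
Suppose that $|f|\le1$ and that $f$ vanishes on trees larger than $K$, where $K\le m^{1/3}$. Put
\[
\gamma(f)=2\Ex\big(f(T)(F(T)-\mu|T|)\big)-\Ex(f(T)^2)+R(f).
\]
Here $R(f)=(1-\sigma^{-2})\mu^2$ for simply generated trees, while for increasing trees
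\[
R(f)=(1-2\kappa)\mu^2+\kappa\int_0^\infty\!\!\int_0^\infty e^{-\max(s,s')}\,\Ex(f(\cT(s)))\,\Ex(f(\cT(s')))\,ds\,ds'.
\]
Then, uniformly in $f$ and $K$, the difference $\Var(F(T_m))-m\gamma(f)$ is $o(m)$ for simply generated trees and $O(K^2)$ for increasing trees. In both cases $R(f)=O(\Ex(f(T)^2))$.
\end{lemma}

\begin{proof}
Two fringe subtrees are either nested or disjoint. With $f_k=\Ex(f(T_k))$, property (M) thus gives
\begin{align*}
\Var(F(T_m))={}&\sum_k\Ex(Z_{m,k})\,\Ex\big(2f(T_k)F(T_k)-f(T_k)^2\big)\\
&+\sum_{j,k}\big(Q_{jk}(m)-\Ex(Z_{m,j})\Ex(Z_{m,k})\big)f_jf_k.
\end{align*}
For simply generated trees, the coefficient of $f_jf_k$ is $mq_jq_k(1-j-k-\sigma^{-2}+o(1))$ by Lemma~\ref{lem:llt}. Also $K\varepsilon_m\to0$, and the claim follows.

For increasing trees, define an operator on sequences by $(\mathcal Ax)_j=w_{j-1}x_{j-1}-w_jx_j$, with $x_0=0$. Let $\mathcal L=\mathcal A\otimes1+1\otimes\mathcal A$ and $x\circ y=x\otimes y+y\otimes x$. Let $e_1$ be the first unit vector and $\tilde q_j=w_jq_j$. In one growth step, either member of a disjoint pair may grow. Also, the new leaf forms a new pair with each fringe subtree that it does not join. So for $m>K$, on indices $j,k\le K$,
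\begin{equation}\label{eq:rec}
Q(m+1)=Q(m)+w_m^{-1}\mathcal LQ(m)+e_1\circ(w_mq-\tilde q).
\end{equation}
From \eqref{eq:qinc} we get $\mathcal Aq=q-e_1$ and $\mathcal A\tilde q=-q+\beta e_1$. Since $\psi(s)=e^{s\mathcal A}e_1$, the array
\[
\mathbf d=\kappa\int_0^\infty e^{-a}e^{a\mathcal L}(e_1\circ q)\,da=\kappa\int_0^\infty\!\!\int_0^\infty e^{-\max(s,s')}\psi(s)\otimes\psi(s')\,ds\,ds'
\]
satisfies $\mathcal L\mathbf d=\mathbf d-\kappa\,e_1\circ q$. These three identities show, on substitution, that
\[
Q^*(m)=w_m^2\,q\otimes q+w_m(\mathbf d-q\otimes q-q\circ\tilde q)
\]
solves \eqref{eq:rec}. At $m=2K+1$, the difference $Q-Q^*$ has $\ell^1$-norm $O(K^2)$ on indices up to $K$. From then on $w_j+w_k\le w_m$, so $1+\mathcal L/w_m$ is an $\ell^1$-contraction and the bound persists. Inserting $Q^*$ gives $\Var(F(T_m))=w_m\gamma(f)+O(K^2)$, and $\gamma(f)=O(K)$.

Finally, $e^{-\max(s,s')}=e^{-|s-s'|/2}e^{-s/2}e^{-s'/2}$. By Cauchy--Schwarz, the double integral in $R(f)$ is therefore at most $4\Ex(f(T)^2)$ in absolute value.
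\end{proof}

\subsection{Occupancy}

Throw $y$ balls independently into cells with probabilities $\theta_i$. Let $X$ be the number of occupied cells and $X'$ the number of cells with exactly one ball. Put $\phi(y)=\Ex(X)=\sum_i(1-(1-\theta_i)^y)$ and
\[
\Delta\phi(y)=\phi(y+1)-\phi(y)=\sum_i\theta_i(1-\theta_i)^y\in[0,1].
\]

\begin{lemma}\label{lem:occ}
For integers $y\ge0$, $z\ge1$ and real $x>0$:
\begin{itemize}
\item[(a)] $\Var(X)\le\min(\Ex(X'),y-\Ex(X'))$.
\item[(b)] $|\phi(y)-\phi(z)-(y-z)\Delta\phi(z)|\le2(y-z)^2/z$.
\item[(c)] $|\phi(\lceil x\rceil)-\sum_i(1-e^{-x\theta_i})|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Removing a ball changes $X$ exactly when that ball is alone in its cell. If this has probability $a$, then $\Ex(X')=ya$, and the Efron--Stein inequality \cite{BLM} gives $\Var(X)\le ya(1-a)$. This proves (a). The second difference of $\phi$ at $y$ has absolute value $\sum_i\theta_i^2(1-\theta_i)^y\le1/(y+1)$, which proves (b) for $y\ge z/2$. For $y<z/2$, bound the left side of (b) by $|y-z|$. Part (c) follows from $0\le e^{-y\theta}-(1-\theta)^y\le\theta$.
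\end{proof}

\section{Proof of Theorems~\ref{thm:sg}, \ref{thm:inc} and~\ref{thm:any}}

Let $A_{n,k}$ and $\Lambda_{n,k}$ be the contributions of the classes in $\cI_k$ to $A_n$ and $\Lambda_n$. Given $Z_{n,k}$, the variable $A_{n,k}$ counts the occupied cells when $Z_{n,k}$ balls are thrown with probabilities $P(I)$.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Lemma~\ref{lem:occ}(a),(c) and Lemma~\ref{lem:basic}(b) give
\[
\Ex|A_{n,k}-\Lambda_{n,k}|\le\sqrt n+\Ex|Z_{n,k}-nq_k|+3=O(k\sqrt{n\log n}).
\]
Sum this over $k\le n^{1/6}$. The larger sizes contribute at most $n\Prob(|T|>n^{1/6})+n\varepsilon_n=O(n^{11/12})$ to each of $\Ex(A_n)$ and $\Lambda_n$.
\end{proof}

From now on we assume (C1) and (H).

\subsection{The entropy}

Let $\iota(t)=-\log P(t)$, so that $h_k=\Ex(\iota(T_k))$.

\begin{lemma}\label{lem:aep}
There is $h>0$ such that $\frac1K\sum_{K<k\le2K}\Ex|\iota(T_k)/k-h|\to0$. In particular, $h$ is the limit defined in the introduction.
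\end{lemma}

\begin{proof}
Let $t$ have root branches $t_1,\dots,t_d$. By (H), (M) and a union bound over matchings, $P(t)\le d!\prod_iP(t_i)$. So the toll functions
\[
b(t)=\log(\deg(t)!),\qquad g(t)=\iota(t)-\sum_i\iota(t_i)+b(t)
\]
are non-negative. Their additive functionals satisfy $F_g=\iota+F_b$. By Lemma~\ref{lem:basic}(c), $\Ex(b(T))<\infty$. Since $h_k\le\log|\cI_k|=O(k)$, Fatou's lemma and Lemma~\ref{lem:lln} give
\[
\Ex(g(T))\le\liminf_k\frac{h_k+\Ex(F_b(T_k))}k<\infty .
\]
Lemma~\ref{lem:lln}, applied to $g-b$, proves the convergence with $h=\Ex(g(T)-b(T))$.

To see that $h>0$, fix a large $j$. Call a vertex \emph{untied} if it lies in no tied branch of any of its ancestors. An untied vertex is identified by the sequence of fringe subtree sizes along its path from the root. By (H), the class of a tree therefore determines the class of the fringe subtree at each untied vertex.

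Let $U_m$ be the number of untied vertices of $T_m$ with fringe subtrees of size $j$. Condition on the part of $T_m$ outside its fringe subtrees of size $j$. Then the class of $T_m$ determines the classes of $U_m$ independent copies of $T_j$. Conditioning does not increase entropy, so $h_m\ge h_j\Ex(U_m)$.

Now $U_m\ge Z_{m,j}-F(T_m)$, where the toll $f(t)$ counts the fringe subtrees of size $j$ inside tied root branches of $t$. Summing over dyadic blocks with Lemma~\ref{lem:basic}(a),(d), we find
\[
\Ex(f(T))=\sum_{l\ge j}\tau_l\Ex(Z_{l,j})=O(j^{-c}q_j).
\]
Lemma~\ref{lem:lln} now yields $h\ge h_jq_j(1-O(j^{-c}))$. By (H), isomorphic trees agree as unordered trees. For large $j$, the tree $T_j$ has more than one possible unordered shape, so $h_j>0$.
\end{proof}

Let $D(x)=\{t:\nu(t)\ge e^{-x}\}$ and $k_0=x/h$. Put $\delta_k=\Prob(T_k\notin D(x))$ for $k\le k_0$, and $\delta_k=\Prob(T_k\in D(x))$ for $k>k_0$.

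\begin{lemma}\label{lem:thr}
There is $\epsilon\in(0,1)$ such that the following holds as $x\to\infty$.
\begin{itemize}
\item[(a)] $\delta_k\le e^{-x/2}$ for $k\le\epsilon k_0$, and $\sum_{k\le Mk_0}\delta_k=o(k_0)$ for every fixed $M$.
\item[(b)] $\Prob(T\notin D(x))\sim\Prob(|T|>k_0)$.
\item[(c)] If $t'$ is a proper fringe subtree of $t$, then $\nu(t)\le\rho\,\nu(t')$. In particular, $D(x)$ is closed under taking fringe subtrees.
\item[(d)] All trees in $D(x)$ have size at most $x^8$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $k\le k_0$ we have $\delta_k\le|\cI_k|e^{-x}/q_k$, so (C1) gives the first claim. Next fix $\zeta>0$, and suppose that $\epsilon k_0<k\le Mk_0$ and $|k-k_0|>\zeta k_0$. Since $-\log\nu(T_k)=\iota(T_k)+O(\log k)$, the event defining $\delta_k$ forces $|\iota(T_k)/k-h|\ge c(\zeta,M)>0$. Apply Markov's inequality and Lemma~\ref{lem:aep}, and then let $\zeta\to0$.

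(b) The two sides differ by at most $\sum_kq_k\delta_k$. By (a), this is at most $o(k_0q_{\lceil k_0\rceil})+\Prob(|T|>Mk_0)$. Let $M\to\infty$.

(c) We may assume that $t'$ is a root branch of $t$. By (H), every tree isomorphic to $t$ has a root branch isomorphic to $t'$. So Lemma~\ref{lem:basic}(e) and (M) give $P(t)\le\rho\,q_{|t'|}P(t')/q_{|t|}$.

(d) By (a) there is $k\in(k_0,2k_0]$ with $\delta_k\le\frac12$. For $m>x^8$, part (c) and Lemma~\ref{lem:basic}(b) give
\[
\Prob(T_m\in D(x))\le\Ex(2^{-Z_{m,k}})=O(me^{-cm/x^6}).
\]
This is less than $e^{-x}$, so $D(x)$ contains no class of size $m$.
\end{proof}

For the rest of this section we fix the notation
\[
L=\log n,\qquad D=D(L),\qquad k_0=L/h,\qquad p=\Prob(T\notin D),\qquad K=(6L)^8 .
\]
Let $v_n=(4/\pi-1)/\sigma^2$ for simply generated trees, and $v_n=\eta(\kappa)/k_0$ for increasing trees. Here $\eta(\kappa)>0$ because $\log\frac{1+y}{1-y}>2y$ for $0<y<1$. In both cases $p=O(v_n)$.

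\subsection{The mean}

Let $N_I$ be the number of fringe subtrees of $T_n$ in the class $I$, and let $\lambda_I=n\nu(I)$. Consider first the classes outside $D(6L)$. By Lemma~\ref{lem:thr}(d), these include all classes of size greater than $K$. Those of size at most $n$ have $P(I)=O(n^{-4})$. So the probability that any of them occurs twice is $O(n^{-2})$, and
\begin{equation}\label{eq:rare}
X_*=\sum_{I\not\subseteq D(6L)}\max(N_I-1,0)\qquad\text{satisfies}\qquad\Ex(X_*^2)=O(1).
\end{equation}
These classes also have $0\le\lambda_I-(1-e^{-\lambda_I})\le n^{-5}\lambda_I$. Thus both $\sum_{k>K}\Ex(A_{n,k})$ and $\sum_{k>K}\Lambda_{n,k}$ equal $n\Prob(|T|>K)+O(n\varepsilon_n+1)$.

For $k\le K$, Lemma~\ref{lem:basic}(b) gives
\begin{equation}\label{eq:conc}
\Ex\big((Z_{n,k}-nq_k)^4\big)\le n^2L^{O(1)},\qquad
\Prob\big(\tfrac12nq_k\le Z_{n,k}\le2nq_k\big)=1-O(n^{-10}).
\end{equation}
Lemma~\ref{lem:occ}(b),(c) with $z=\lceil nq_k\rceil$ then shows that $|\Ex(A_{n,k})-\Lambda_{n,k}|\le nq_k\varepsilon_n+L^{O(1)}$. Altogether,
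\begin{equation}\label{eq:mean}
|\Ex(A_n)-\Lambda_n|=O(n\varepsilon_n)+L^{O(1)}.
\end{equation}
Finally, $\Lambda_n=n\Ex((1-e^{-\lambda})/\lambda)$ with $\lambda=n\nu(T)$. Hence
\[
(1-1/L)\Prob(\lambda<1/L)\le\Lambda_n/n\le\Prob(\lambda<L^2)+L^{-2}.
\]
By Lemma~\ref{lem:thr}(b), $\Lambda_n\sim n\Prob(|T|>k_0)$. This proves part (i) of Theorems~\ref{thm:sg} and~\ref{thm:inc}.

\subsection{Reduction to an additive functional}

Let $B_n$ be the number of vertices $v$ with $T_n(v)\notin D$.

\begin{lemma}\label{lem:red}
We have $\Var(A_n-B_n)=o(nv_n)$.
\end{lemma}

\begin{proof}
For $r\in\mathbb Z$, let $\cG_r$ be the union of the classes $I\subseteq D(6L)$ with $\rho^{r+1}\le\lambda_I<\rho^r$. Only $O(L)$ of these sets are non-empty. We have $A_n-B_n=\sum_rX_r-X_*$, where
\[
X_r=\sum_{I\subseteq\cG_r}\big(\mathbf 1_{\{N_I\ge1\}}-N_I\mathbf 1_{\{r\ge0\}}\big).
\]
We claim that, uniformly in $r$,
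\begin{equation}\label{eq:Xr}
\Var(X_r)=O\Big(\rho^{|r|}\big(n\nu(\cG_r)+o(nv_n)\big)\Big)+L^{O(1)}.
\end{equation}
By Lemma~\ref{lem:thr}(b), $\nu(\cG_r)=o(p)=o(v_n)$ uniformly for $|r|\le\sqrt L$. For $|r|>\sqrt L$, the factor $\rho^{|r|}$ is smaller than every power of $1/L$. So the lemma follows from \eqref{eq:rare}, \eqref{eq:Xr} and the triangle inequality for standard deviations.

By Lemma~\ref{lem:thr}(c), no member of $\cG_r$ is a proper fringe subtree of another. The fringe subtrees of $T_n$ that lie in $\cG_r$ are therefore disjoint. Replacing them by other members of $\cG_r$ of the same sizes leaves the set of their positions unchanged. Condition on these positions and sizes and on the rest of the tree. Let $Y_k$ be the number of these subtrees of size $k$, and let $\nu_k=\Prob(T\in\cG_r,|T|=k)$. By (M), the subtrees are now independent, and one of size $k$ lies in $I\subseteq\cG_r$ with probability $\theta_I=\nu(I)/\nu_k$. This gives an independent occupancy problem for each $k\le K$. Let $\phi_k$ be its mean function.

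\emph{The conditional variance.} By Lemma~\ref{lem:occ}(a), its expectation is at most
\[
\min\Big(\sum_{I\subseteq\cG_r}\Prob(N_I=1),\ \sum_{I\subseteq\cG_r}\Ex(N_I(N_I-1))\Big).
\]
Given $Z_{n,k}$ alone, $N_I$ is binomial for $I\in\cI_k$. So \eqref{eq:conc} yields
\[
\Prob(N_I=1)=O(\lambda_Ie^{-\lambda_I/2}+n^{-10}),\qquad\Ex(N_I(N_I-1))=O(\lambda_I^2).
\]
There are at most $n^6$ classes in $D(6L)$. Using the first sum for $r<0$ and the second for $r\ge0$, we obtain the bound $O(\rho^{|r|}n\nu(\cG_r)+1)$.

\emph{The conditional mean.} It equals $\sum_k(\phi_k(Y_k)-Y_k\mathbf 1_{\{r\ge0\}})$. Put $z_k=\lceil n\nu_k\rceil$, omitting sizes with $\nu_k=0$. Given $Z_{n,k}$, the variable $Y_k$ is binomial with success probability $\nu_k/q_k$. So \eqref{eq:conc} gives $\Ex((Y_k-z_k)^4)\le z_k^2L^{O(1)}$. By Lemma~\ref{lem:occ}(b), the conditional mean is therefore a constant plus $\sum_ka_kY_k$, up to an error of $L^2$-norm $L^{O(1)}$. Here
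\[
a_k=\Delta\phi_k(z_k)-\mathbf 1_{\{r\ge0\}}\quad\text{if }z_k\ge2,
\]
and we take $a_k=0$ if $z_k=1$, since such terms can be absorbed in the error. For $z_k\ge2$ we have $\lambda_I\le z_k\theta_I\le2\lambda_I$. Hence $|a_k|\le2\max_I\lambda_I$ if $r\ge0$, and $|a_k|\le\max_Ie^{-\lambda_I}$ if $r<0$. In both cases $a_k=O(\rho^{|r|})$.

Thus $\sum_ka_kY_k$ is $O(\rho^{|r|})$ times an additive functional $F$ whose toll is supported on $\cG_r$ and satisfies $|f|\le1$. On $\cG_r$ we have $F=f$. Also $\Ex(|T|;T\in\cG_r)\le1$: the fringe subtrees of $T_m$ in $\cG_r$ have total size at most $m$, and we can let $m\to\infty$. It follows that $\gamma(f)=O(\nu(\cG_r))$. Lemma~\ref{lem:var} now completes the proof of \eqref{eq:Xr}.
\end{proof}

\subsection{The variance}

The variable $n-B_n$ is the additive functional with toll $\mathbf 1_D$. On $D$, this functional equals the size of the tree. With $E=\Ex(|T|;T\in D)$, we therefore have
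\begin{equation}\label{eq:gamma}
\gamma(\mathbf 1_D)=2pE-(1-p)+R(\mathbf 1_D).
\end{equation}

\begin{lemma}\label{lem:gamma}
We have $\gamma(\mathbf 1_D)\sim v_n$.
\end{lemma}

\begin{proof}
\emph{Simply generated trees.} Let $\Phi(y)=\Ex(y^\xi)$. As $D$ is finite and $p>0$, there is $z>1$ with $\Ex(z^{|T|};T\in D)=1$. If $T\in D$, then all its branches lie in $D$. Hence
\[
p=\Ex(z^{|T|}-1;T\in D)\le\Ex(z^{|T|}-1;\text{all branches of $T$ lie in }D)=z-\Phi(1-p).
\]
Since $\Phi(1-p)-(1-p)\sim\sigma^2p^2/2$, this gives
\begin{equation}\label{eq:z}
z-1\ge\Phi(1-p)-(1-p)\ge c/k_0 .
\end{equation}
From $z^j-1\ge\binom j2(z-1)^2$ we now get $\Ex(\binom{|T|}2;T\in D)=O(pk_0^2)$. So the trees larger than $Mk_0$ contribute $O(pk_0/M)$ to $E$. By Lemma~\ref{lem:thr}(a), $\sum_{k\le Mk_0}kq_k\delta_k=o(pk_0)$. Letting $M\to\infty$, we conclude that
\begin{equation}\label{eq:E}
E=\Ex(|T|;|T|\le k_0)+o(pk_0).
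\end{equation}
By \eqref{eq:qsg}, $pE\to\kappa^2$. So \eqref{eq:gamma} tends to $2\kappa^2-\sigma^{-2}=v_n$.

\emph{Increasing trees.} Let $H(s)=\Prob(\cT(s)\notin D)$ and $\delta(s)=\sum_k\psi_k(s)\delta_k$. Write $s=\log k_0+x$. For fixed $x$, Lemma~\ref{lem:thr}(a), the bound $\psi_k=O(1/k)$ and the convergence of $e^{-s}|\cT(s)|$ give
\[
\delta(s)\to0,\qquad H(s)\to\Prob(We^x>1).
\]
We need dominating functions. Both $H(s)$ and $\delta(s)$ are at most $\Prob(|\cT(s)|>\epsilon k_0)+n^{-1/2}$. This is $O(e^{2x})$ by Markov's inequality, since $e^{2x}\ge k_0^{-2}$.

For large $x$, choose a constant $x_0$ such that $H(s_0)\ge\frac12$ at $s_0=\log k_0+x_0$, for all large $n$. By time $a+s_0$, the leaves of $\cT(a)$ have grown into independent copies of $\cT(s_0)$. So Lemma~\ref{lem:thr}(c), Lemma~\ref{lem:basic}(b) and \eqref{eq:psi} give
\[
\Prob(\cT(a+s_0)\in D)\le\sum_m\psi_m(a)\Ex(2^{-Z_{m,1}})=O(e^{-\kappa a}).
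\]
Also $\Prob(|\cT(s)|\le k_0)=O(e^{-\kappa x})$ by \eqref{eq:psi}. Thus $\delta(s)=O(\min(e^{2x},e^{-\kappa x}))$. By Cauchy--Schwarz and dominated convergence,
\[
\sum_kkq_k\delta_k\le\int_0^\infty e^{-s}\big(\Ex(|\cT(s)|^2)\,\delta(s)\big)^{1/2}\,ds\to0 .
\]
We have $kq_k=\kappa/(k+\kappa)+\beta q_k$ and $\Ex(W\log W)=\kappa\Gamma'(\kappa+1)/\Gamma(\kappa+1)$. It follows that
\[
E=\sum_{k\le k_0}kq_k+o(1)=\kappa\log k_0+1-\kappa-\Ex(W\log W)+o(1).
\]
Next, expand $R(\mathbf 1_D)$ using $\int_0^\infty e^{-\max(s,s')}ds'=(1+s)e^{-s}$ and $\int_0^\infty e^{-s}H(s)\,ds=p$. Then \eqref{eq:gamma} becomes
\[
\gamma(\mathbf 1_D)=2pE+(2\kappa-1)p-2\kappa I_1+\kappa I_2+O(p^2).
\]
Dominated convergence evaluates the two integrals. With $W'$ an independent copy of $W$ and $\ell=|\log(W/W')|$,
\begin{align*}
I_1&:=\int_0^\infty se^{-s}H(s)\,ds=p\log k_0+\frac{\kappa-\Ex(W\log W)+o(1)}{k_0},\\
I_2&:=\int_0^\infty\!\!\int_0^\infty e^{-\max(s,s')}H(s)H(s')\,ds\,ds'=\frac{\Ex(\min(W,W')(2+\ell))+o(1)}{k_0}.
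\end{align*}
The terms with $\log k_0$ cancel exactly, and $pk_0\to\kappa$. We obtain
\[
k_0\gamma(\mathbf 1_D)\to\kappa\big(1-2\kappa+\Ex(\min(W,W')(2+\ell))\big).
\]
Now use $2\min(W,W')=W+W'-|W-W'|$ and $\Ex(|W-W'|\ell)=2\operatorname{Cov}(W,\log W)=2$. The limit becomes $\kappa\Ex(\frac12(W+W')\ell-|W-W'|)$. This equals $\eta(\kappa)$, because $U=W/(W+W')$ is $\mathrm{Beta}(\kappa,\kappa)$ and is independent of $W+W'$, which has mean $2\kappa$.
\end{proof}

Let $F$ be the additive functional with toll $\mathbf 1_D$. Lemmas~\ref{lem:var} and~\ref{lem:gamma} show that
\begin{equation}\label{eq:unif}
\Var(F(T_m))\sim mv_n\qquad\text{uniformly for }m\ge m_0:=e^{\sqrt L}.
\end{equation}
Taking $m=n$ and using Lemma~\ref{lem:red} proves part (ii) of both theorems.

\subsection{Asymptotic normality}

By \eqref{eq:mean} and Lemma~\ref{lem:red}, it suffices to prove a central limit theorem for $F(T_n)=n-B_n$. Let $N=n^{1/3}$. Condition on the root types of all fringe subtrees larger than $N$, and denote this information by $\mathcal H$. What remains are $J$ independent random trees, of sizes $m_1,\dots,m_J\le N$. Since $K<N$, the value $F(T_n)$ is the sum of their $F$-values.

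The expected number of vertices outside these trees is at most $n\Prob(|T|>N)+n\varepsilon_n=o(n)$. Moreover, $J$ is the sum of $1-\deg(T_n(v))$ over all $v$ with $|T_n(v)|\le N$. So Lemma~\ref{lem:basic}(c) and H\"older's inequality give
\[
\Ex(J)=n\Ex(\deg(T)-1;|T|>N)+O(n\varepsilon_n)=O(n^{1-c}).
\]
The trees with $m_i<m_0$ therefore contain only $o(n)$ vertices in expectation. By \eqref{eq:unif}, the conditional variance $V=\Var(F(T_n)\mid\mathcal H)$ satisfies
\[
V\ge(1-o(1))\,v_n\sum_{i:\,m_i\ge m_0}m_i,
\]
and the last sum divided by $n$ tends to $1$ in $L^1$. On the other hand, $\Ex(V)\le\Var(F(T_n))\sim nv_n$. Hence $V/(nv_n)\to1$ in $L^1$, and $\Ex(F(T_n)\mid\mathcal H)$ has variance $o(nv_n)$.

Given $\mathcal H$, the independent summands are bounded by $N=o(\sqrt{nv_n})$. The Berry--Esseen theorem, applied conditionally, shows that $(F(T_n)-\Ex(F(T_n)))/\sqrt{nv_n}$ is asymptotically standard normal. This proves part (iii) of both theorems. \qed

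\section{Applications: simply generated trees}

\subsection{Explicit constants}

Suppose that $\iota(t)=F(t)+O(\log|t|)$ for an additive functional with $\Ex|f(T)|<\infty$. Then $h=\Ex(f(T))$ by Lemma~\ref{lem:lln}. If trees are compared as plane trees, then $P(t)=q_{|t|}^{-1}\prod_v\Prob(\xi=\deg(t(v)))$. So $h$ is the Shannon entropy $\mathsf H(\xi)$ of the offspring distribution. If they are compared as unordered trees, counting plane representations as in \cite[Section 4.3]{SW} gives
\[
h=\mathsf H(\xi)-\Ex\Big(\log\frac{\deg(T)!}{m_1!\,m_2!\cdots}\Big),
\]
where the $m_i$ are the multiplicities of the isomorphic root branches of $T$. These are the constants $C_2$ of \cite{SW}, from where we take the numerical values below.

\begin{center}
\begin{tabular}{llcc}
family&compared as&$\lim\Ex(A_n)\sqrt{\log n}/n$&$\lim\Var(A_n)/n$\\\hline
binary trees&binary trees&$1.32856$&$8/\pi-2$\\
binary trees&plane trees&$1.15057$&$8/\pi-2$\\
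binary trees&unordered trees&$1.05913$&$8/\pi-2$\\
plane trees&plane trees&$0.66428$&$2/\pi-1/2$\\
labelled trees&plane trees&$0.91142$&$4/\pi-1$\\
labelled trees&unordered trees&$0.81848$&$4/\pi-1$
\end{tabular}
\end{center}

In the first row, $\nu(t)=4^{-|t|}$, and the result is completely explicit.

\begin{corollary}
Let $A_n$ be the size of the minimal DAG of a uniformly random binary tree with $n$ vertices. Then
\[
\frac1{\sqrt n}\Big(A_n-\sum_{k\ge1}\frac1{k+1}\binom{2k}k\big(1-e^{-n/4^k}\big)\Big)\overset{d}{\to}\mathcal N\Big(0,\frac8\pi-2\Big).
\]
\end{corollary}

Condition (C1) fails for labelled trees compared up to order-preserving relabelling, a case whose mean was found in \cite{RW}. However, (C1) was used only to prove Lemma~\ref{lem:aep} and Lemma~\ref{lem:thr}(a). Here $\nu(t)=q_kk^{1-k}$ for $|t|=k$, so Lemma~\ref{lem:thr}(a) holds with all $\delta_k=0$ for a suitable $k_0\sim x/\log x$. The remaining arguments apply with this $k_0$. So $\Var(A_n)\sim(4/\pi-1)n$ and the central limit theorem hold in this case too.

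\subsection{Offspring distributions with infinite variance}

\begin{theo}\label{thm:stable}
Suppose that $\Ex(\xi)=1$ and that $\Prob(\xi>x)$ is regularly varying with index $-a$, where $1<a<2$. Assume (C1) and (H). Then $h$ exists and is positive. With $k_0=(\log n)/h$ and $p_0=\Prob(|T|>k_0)$,
\[
\Ex(A_n)=\Lambda_n+O(n^{1/2-c}),\qquad\Lambda_n\sim np_0,\qquad\Var(A_n)\sim\frac2{a-1}\,k_0p_0^2\,n .
\]
Moreover, $(A_n-\Lambda_n)/\sqrt{\Var(A_n)}$ is asymptotically standard normal.
\end{theo}

\begin{proof}
We use the stable local limit theorem and the characteristic function bounds from its proof \cite[Chapters 2 and 4]{IL}. There is a sequence $b_m$, regularly varying with index $1/a$, such that $\Prob(S_m=m+l)\sim1/b_m$ for fixed $l$ and
\[
\int_{-\pi}^\pi|\theta|^i|\chi(\theta)|^m\,d\theta=O(b_m^{-i-1})\qquad(i=1,2).
\]
So $q_k$ is regularly varying with index $-1-1/a$. Karamata's theorem replaces \eqref{eq:qsg} by
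\[
\Prob(|T|>k)\sim akq_k,\qquad\Ex(|T|;|T|\le k)\sim\frac{k\Prob(|T|>k)}{a-1}.
\]
Set $v_n=2k_0p_0^2/(a-1)=L^{1-2/a+o(1)}$, and note that $p_0=o(v_n)$. Finite variance was used in three further places.

First, consider Lemma~\ref{lem:llt}. Inserting $X_j=O(j|\theta|)$ into \eqref{eq:fourier} gives, for $j,k\le K\le m^{1/3}$,
\[
u_k-1=O(K/b_m),\qquad u_{jk}-u_ju_k=O(K^2/b_m^2).
\]
Hence $\varepsilon_m=O(m^{-1/6})$. Lemma~\ref{lem:var} holds with $R(f)=\mu^2$ and error $O(K^2m^{1-c})$, which suffices for \eqref{eq:Xr} and \eqref{eq:unif}. The proof of \eqref{eq:mean} involves $u_k$ only for $k\le(6L)^8$, so the error there is $L^{O(1)}n/b_n=O(n^{1/2-c})$.

Second, consider Lemma~\ref{lem:basic}. Part (a) now follows from $u_k=O(b_m/b_{m-k+1})$. For (d), we have
\[
\tau_l\le\Ex(\min(\xi q_l,\xi^2q_l^2))\le\Ex(\xi^{a'})q_l^{a'},
\]
where we choose $a'\in(1,a)$ with $a'(1+1/a)>2$. The other parts are unchanged.

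Third, we need the last inequality in \eqref{eq:z}. The number $y=\Ex((1-1/k)^{|T|})$ satisfies $y=(1-1/k)\Phi(y)$, so $\Phi(y)-y=y/(k-1)$. Also $1-y\le\Ex(\min(1,|T|/k))=O(\Prob(|T|>k))$. Taking $k=Mk_0$ with a large constant $M$, we get $y\ge1-p$. Since $\Phi(y)-y$ decreases on $[0,1]$, the inequality follows.

Thus \eqref{eq:E} holds, and \eqref{eq:gamma} gives $\gamma(\mathbf 1_D)=2pE-p(1-p)\sim v_n$. The rest of the proof is the same.
\end{proof}

\section{Applications: increasing trees}

Direct integration gives
\[
\eta(2)=8\log2-5,\qquad\eta(1)=2\log2-1,\qquad\eta(\tfrac12)=\frac{2G-1}\pi,
\]
where $G$ is Catalan's constant. The first value is also the variance constant for the size of a uniform binary fragmentation tree; see Janson and Neininger \cite{JN}.

For each of the examples below, \cite[Section 5]{SW} writes $\iota(t)$ as an additive functional with integrable toll, plus a multiple of $|t|$, plus $O(\log|t|)$. By Lemma~\ref{lem:lln}, $h$ is again the constant $C_2$ computed there. Theorem~\ref{thm:inc} gives the following values.

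\begin{center}
\begin{tabular}{llcc}
family&compared as&$\lim\Ex(A_n)\frac{\log n}n$&$\lim\Var(A_n)\frac{\log n}n$\\\hline
binary search trees&binary trees&$2.40713$&$0.65616$\\
binary search trees&plane trees&$1.94503$&$0.53019$\\
binary search trees&unordered trees&$1.54700$&$0.42170$\\
recursive trees&unordered trees&$0.91364$&$0.35293$\\
plane-oriented recursive trees&plane trees&$0.58548$&$0.31008$
\end{tabular}
\end{center}

The first row sharpens the theorem of \cite{W} as follows.

\begin{corollary}
The size $A_n$ of the minimal DAG of a random binary search tree with $n$ vertices is asymptotically normal, and
\[
\Var(A_n)\sim(8\log2-5)\Big(\sum_{k\ge2}\frac{2\log k}{(k+1)(k+2)}\Big)\frac n{\log n}.
\]
\end{corollary}

\section{Conclusion}\label{sec:concl}

Condition (H) cannot be replaced by (C2) in Theorem~\ref{thm:sg}. Take uniformly random plane trees. Compare trees of size $k\ge3$ as plane trees if $\lfloor\log\log k\rfloor$ is even, and as unordered trees otherwise. Then (C1) and (C2) hold. For any partition, the sizes outside $[\frac12\log n,M\log n]$ contribute only $O(n/\sqrt{M\log n})$ to $\Ex(A_n)$. So $\Ex(A_n)\sqrt{\log n}/n$ has the limits of both notions as limit points. These differ, because the entropy is $\log4$ for plane trees and at most $\log2.96$ for unordered trees, by Otter's enumeration (see \cite[Section 4.3]{SW}).

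Our theorems do not cover offspring distributions of infinite variance in the normal domain of attraction. Nor do they give a rate of convergence or a local limit theorem. It would also be interesting to find the fluctuations for the critical beta-splitting trees of \cite{BCM}, where $A_n$ has order $n\log\log n/\log n$.

\end{document}
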